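\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\js{\mathrm{js}}
\def\jx{\mathrm{jx}}
\def\hM{\widehat M}
\def\hS{\widehat S}

\begin{document}

\title{Boundary slopes and Jones surfaces with many sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ichihara and Mizushima bounded the difference of two boundary slopes of a Montesinos knot by the Euler characteristics per sheet of the corresponding surfaces. We prove that their sharp inequality holds for every knot in the $3$-sphere, and we extend it to arbitrary Dehn fillings. We also construct knots of Jones period one which satisfy the strong slope conjecture but have a Jones slope that requires arbitrarily many sheets. This answers a question of Kalfagianni and Lee in the negative.
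\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Boundary slopes and the number of sheets}

An essential surface $S$ in a knot exterior has a boundary slope, an Euler characteristic $\chi(S)$, and a \emph{number of sheets} $\#S$, which is the geometric intersection number of $\partial S$ with the meridian. For two surfaces $S_1,S_2$ with slopes $r_1,r_2\in\BQ$, consider the inequality
\begin{equation}\label{eq.main}
\frac{|r_1-r_2|}{2}+\frac{\chi(S_1)}{\#S_1}+\frac{\chi(S_2)}{\#S_2}\ \le\ 2 .
\end{equation}
For spanning surfaces, that is, when $\#S_1=\#S_2=1$, it follows from the signature formula of Gordon and Litherland \cite{GL}. In that case equality characterizes alternating knots, by work of Howie \cite{Ho} and Greene \cite{Gr}.

Much less is known for several sheets. Ichihara and Mizushima \cite[Thm.~1.4]{IM} proved \eqref{eq.main} for Montesinos knots, using the Hatcher--Oertel list of their essential surfaces \cite{HO}. For hyperbolic knots, Agol's estimate of cusp lengths \cite{Ag} gives $|r_1-r_2|\le -6\sum_i\chi(S_i)/\#S_i$, with coefficient $6$ where \eqref{eq.main} has $2$. Ichihara \cite{Ic} obtained conditional bounds from degeneracy slopes. To our knowledge, whether \eqref{eq.main} holds for all knots has remained open.

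The left-hand side of \eqref{eq.main} also appears in quantum topology. According to the strong slope conjecture \cite{Ga2,KT}, its value on one pair of surfaces can be read off from the degree of the colored Jones polynomial. The degree is not expected to give the numbers of sheets themselves, but Kalfagianni and Lee \cite{KL} observed that in all computed examples its period controls them. Kalfagianni's approach \cite{Ka} to detecting alternating knots uses this observation to reduce to spanning surfaces.

We show that this reduction fails in general, and that \eqref{eq.main} nevertheless holds for any numbers of sheets.

\subsection{Our results}

\begin{theorem}\label{thm.knot}
Inequality \eqref{eq.main} holds for every non-trivial knot in $S^3$ and any two essential surfaces with non-meridional boundary slopes.
\end{theorem}

The checkerboard surfaces of a reduced alternating diagram give equality. For orientable surfaces of genera $g_1,g_2\ge1$ we have $-\chi(S_i)/\#S_i\le 2g_i-1$, and therefore $|r_1-r_2|\le4(g_1+g_2)$. This extends \cite[Cor.~1.5]{IM} to all knots.

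The constant in \eqref{eq.main} has a meaning for any Dehn filling. A \emph{knot manifold} is a compact, connected, orientable, irreducible $3$-manifold whose boundary is an incompressible torus. Write $i(\cdot,\cdot)$ for the geometric intersection number on this torus.

\begin{theorem}\label{thm.filling}
Let $M$ be a knot manifold and $\gamma$ a slope. Let $o\in\{1,2,\dots,\infty\}$ be the order of the core of the filling solid torus in $\pi_1M(\gamma)$. If $S_1,S_2\subset M$ are essential surfaces and $n_j=i(\partial S_j,\gamma)>0$ for $j=1,2$, then
\[
\frac{i(\partial S_1,\partial S_2)}{2n_1n_2}+\frac{\chi(S_1)}{n_1}+\frac{\chi(S_2)}{n_2}\ \le\ \frac2o .
\]
\end{theorem}

Equality also occurs with $o>1$. Take the Seifert surface and the M\"obius band of the $(2,k)$-torus knot, and the lens space slope $\gamma=2k\pm1$. Then $n_1=o=2k\pm1$ and $n_2=1$, and the left-hand side is $(k+(2-k))/n_1$.

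Next, let $J_K(n)\in\BZ[t^{\pm1/2}]$ be the colored Jones polynomial of $K$ with the conventions of \cite{KT}. Its value on the unknot is $[n]=(t^{n/2}-t^{-n/2})/(t^{1/2}-t^{-1/2})$. By \cite{Ga1}, its maximal and minimal degrees are given for large $n$ by
\[
d^+_K(n)=\tfrac14\js_K\,n^2+\tfrac12\jx_K\,n+c_K,\qquad
d^-_K(n)=\tfrac14\js^*_K\,n^2+\tfrac12\jx^*_K\,n+c^*_K,
\]
where the six coefficients are periodic functions of $n$. Their least common period is the \emph{Jones period} of $K$. For the knots that we consider, only $c_K$ and $c_K^*$ may depend on $n$.

The numbers $\js_K$ and $\js^*_K$ are the \emph{Jones slopes}. A \emph{Jones surface} is an essential surface $S$ with slope $\js_K$ and $\chi(S)/\#S=\jx_K$, or with slope $\js^*_K$ and $\chi(S)/\#S=-\jx^*_K$. The \emph{strong slope conjecture} asserts that both kinds exist. A Jones surface is \emph{characteristic} if $\#S$ divides the Jones period.

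\begin{question}[{\cite[Question~3.8]{KL}, \cite[Question~4.3]{Ka}}]\label{q.KL}
Is every Jones slope of a knot realized by a characteristic Jones surface?
\end{question}

The answer is no, even for knots that have Jones surfaces.

\begin{theorem}\label{thm.period}
For every prime number $s\ge5$ there are infinitely many prime knots $K$ such that:
\begin{enumerate}
\item[(a)] $K$ has Jones period one;
\item[(b)] $K$ satisfies the strong slope conjecture;
\item[(c)] the number of sheets of every essential surface of slope $\js_K$ is divisible by $s$.
\end{enumerate}
\end{theorem}

\begin{example}
The pretzel knot $P=P(-11,9,3)$ has
\[
d^+_P(n)=\tfrac{21}5n^2-\tfrac92n-\tfrac12+\psi(n),\qquad
\psi(n)=0,\tfrac45,\tfrac65,\tfrac65,\tfrac45\quad\text{for }n\equiv0,1,2,3,4 \pmod 5 .
\]
For its $(1,\rho)$-cable the periodic term becomes $\psi(\rho(n-1)+1)$. Form the connected sum of four such cables, with $\rho=2,3,4$ and with one large $\rho\equiv1\pmod5$. The four periodic terms add up to $16/5$ for every $n$, so the sum has Jones period one. Its Jones slope $\frac{84}5(29+\rho^2)$ is an even integer, but every essential surface of this slope has at least five sheets.
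\end{example}

Theorem~\ref{thm.knot} applies to Jones surfaces whether or not they are characteristic, and gives the following.

\begin{corollary}
Let $K$ be a non-trivial knot of Jones period one that satisfies the strong slope conjecture. Write $2d^+_K(n)-2d^-_K(n)=cn^2+en+f$ for large $n$. Then $c+e\le2$.
\end{corollary}

Kalfagianni conjectures that $c+e=2$ and $f=-2$ hold only for alternating knots \cite[Conj.~1.2]{Ka}. We do not prove this conjecture, and we do not classify the cases of equality in \eqref{eq.main}.

\subsection{Plan of the proof}

For Theorem~\ref{thm.filling} we pass in Section~\ref{sec.prelim} to a finite cover in which neighboring sheets lie in different components and the first Betti number is small. Separability of surface subgroups was used to pull a surface apart in a cover, for another purpose, in \cite{FKN}. In Section~\ref{sec.slopes} we label the components by vectors in general position, a standard device in combinatorics \cite{Lo}, and estimate the dimension of a space of step functions in two ways. For spanning surfaces this amounts to counting complementary regions, much as in \cite{Ho}.

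The proof of Theorem~\ref{thm.period} is independent of Section~\ref{sec.slopes}. In Section~\ref{sec.jones} we write the periodic term of a pretzel knot as the rounding error of a quadratic integer program, and we cancel these errors by cabling and connected sum. In Section~\ref{sec.surfaces} we construct the Jones surfaces and show that their sheets cannot be removed.

\section{Preliminaries}\label{sec.prelim}

\subsection{Essential surfaces}

Let $M$ be a knot manifold. A compact, connected, properly embedded surface $S\subset M$ with non-empty boundary is \emph{essential} if it is $\pi_1$-injective and not boundary-parallel. Then $\chi(S)\le0$, and $\partial S$ consists of parallel essential curves. If $S$ is one-sided, the frontier of a regular neighborhood of $S$ is a two-sided essential surface. We call it the \emph{double} of $S$. It has the same slope, twice as many boundary curves, and twice the Euler characteristic.

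The boundary components of the universal cover $\widetilde M$ are planes. The preimage $\widetilde S$ of $S$ meets each of them in a family of parallel lines. We recall a standard fact.

\begin{lemma}\label{lem.lines}
If $S$ is two-sided and essential, then distinct lines of $\widetilde S$ on one boundary plane lie in distinct components of $\widetilde S$.
\end{lemma}

\begin{proof}
Suppose a component $F$ contains two lines of the same plane. The deck transformation of this plane given by the slope of $S$ preserves both lines, and hence preserves $F$. Now $F$ is the universal cover of the orientable surface $S$, and a non-trivial deck transformation of $F$ can preserve two boundary lines only if $S$ is an annulus. A spanning arc of this annulus is homotopic into $\partial M$ relative to its endpoints. By \cite[Lem.~5.3]{Wa}, $S$ is then boundary-parallel, a contradiction.
\end{proof}

\subsection{Finite covers}

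We use three published results.
\begin{enumerate}
\item[(F1)] Fundamental groups of compact $3$-manifolds are residually finite (\cite{He}, together with geometrization).
\item[(F2)] If $S$ is essential in $M$, then $\pi_1S$ is an intersection of finite index subgroups of $\pi_1M$ \cite[Thm.~1.1]{PW}.
\item[(F3)] Let $N_1\supset N_2\supset\cdots$ be finite index normal subgroups of $\pi_1M$ with trivial intersection. Then $b_1(N_l)/[\pi_1M:N_l]$ converges to the first $L^2$-Betti number of $M$ \cite{Lu}, which is zero for a knot manifold \cite{LL}.
\end{enumerate}

\begin{lemma}\label{lem.cover}
Let $S_1,S_2\subset M$ be two-sided essential surfaces, let $n_1,n_2\ge1$ and $\varepsilon>0$, and let $M'\to M$ be a finite cover. There is a finite regular cover $\hM\to M$ of some degree $d$, factoring through $M'$, such that the preimages $\hS_j$ of $S_j$ satisfy:
\begin{enumerate}
\item[(i)] $b_1(\hM)$, $b_0(\hS_1)$ and $b_0(\hS_2)$ are at most $\varepsilon d$;
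\item[(ii)] any $n_j$ consecutive lines of $\widetilde S_j$ on a boundary plane project into $n_j$ distinct components of $\hS_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=\pi_1M$ and $H_j=\pi_1S_j$. The components of $\widetilde S_j$ correspond to the cosets $gH_j$. Up to the action of $G$, there are finitely many pairs of distinct lines that occur among $n_j$ consecutive ones. By Lemma~\ref{lem.lines}, each pair gives two cosets $gH_j\ne g'H_j$.

By (F2) there is a finite index normal subgroup $N\subset\pi_1M'$ of $G$ with $g^{-1}g'\notin H_jN$ for all these pairs. Then (ii) holds for every finite index normal subgroup of $G$ contained in $N$. By (F1), choose a decreasing sequence $N_l$ of such subgroups with trivial intersection. In the corresponding covers, $b_0(\hS_j)/d=1/[H_j:H_j\cap N_l]$ tends to zero because $H_j$ is infinite, and $b_1(\hM)/d$ tends to zero by (F3).
\end{proof}

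\section{The difference of two boundary slopes}\label{sec.slopes}

Let $M,\gamma,S_1,S_2,n_1,n_2$ be as in Theorem~\ref{thm.filling}. Doubling a surface does not change the inequality, so we assume that both surfaces are two-sided, and we co-orient them. If their slopes agree there is nothing to prove. Otherwise we make them transverse, with boundary curves straight and evenly spaced in a flat metric on $\partial M$. Then $S_1\cap S_2$ consists of
\[
a=\tfrac12\,i(\partial S_1,\partial S_2)
\]
arcs and possibly some circles.

Choose a finite quotient of $\pi_1M(\gamma)$, of order $d'$, and let $k$ be the order of the core in it. The corresponding cover $M'\to M$ has $d'/k$ boundary tori, and $\gamma$ lifts to closed curves on each of them. For Theorem~\ref{thm.knot} one may take $M'=M$ and $k=1$. Fix $\varepsilon>0$ and a cover $\hM$ of degree $d$ as in Lemma~\ref{lem.cover}.

\subsection{Step functions}

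Let $U=\BR^{n_2}$ and $V=\BR^{n_1}$. Label each component $e$ of $\hS_2$ by a vector $u_e\in U$, so that the labels of any $n_2$ distinct components form a basis. Distinct points of the curve $(1,z,\dots,z^{n_2-1})$ have this property. In the same way, label each component $f$ of $\hS_1$ by a vector $v_f\in V$.

\begin{definition}
A \emph{step function} is a locally constant map
\[
w\colon\hM\setminus(\hS_1\cup\hS_2)\to U\otimes V
\]
whose jumps across each component $e$ of $\hS_2$ lie in $u_e\otimes V$, and whose jumps across each component $f$ of $\hS_1$ lie in $U\otimes v_f$. Let $W$ be the vector space of restrictions of step functions to $\partial\hM$.
\end{definition}

\subsection{Constructing step functions}

\begin{proposition}\label{prop.lower}
We have
\[
\dim W\ \ge\ d\,\bigl(a+n_2\chi(S_1)+n_1\chi(S_2)\bigr)-\varepsilon d\,(n_1+n_2+n_1n_2).
\]
\end{proposition}

\begin{proof}
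The intersection $\hS_1\cap\hS_2$ contains $da$ arcs. For such an arc $\alpha$, let $u_\alpha$ and $v_\alpha$ be the labels of the two components containing it. Assign a real number $\lambda_\alpha$ to each arc. We impose three sets of linear conditions on $\lambda\in\BR^{da}$.

The arcs are co-oriented in $\hS_1$ by the co-orientation of $\hS_2$. Summing $\pm\lambda_\alpha u_\alpha$ over the signed crossings of a loop with the arcs defines a homomorphism $H_1(\hS_1)\to U$. We require it to vanish, which is at most $n_2b_1(\hS_1)$ conditions. There is then a locally constant function
\[
g\colon\hS_1\setminus\hS_2\to U
\]
that jumps by $\lambda_\alpha u_\alpha$ across each arc $\alpha$ and by zero across the circles of intersection. We normalize $g$ to vanish at a fixed base point of each component of $\hS_1$, so that it depends linearly on $\lambda$.

Symmetrically, at most $n_1b_1(\hS_2)$ further conditions give a function $h\colon\hS_2\setminus\hS_1\to V$ that jumps by $\lambda_\alpha v_\alpha$ across $\alpha$ and by zero across the circles.

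Now take a generic loop in $\hM$. Add $\pm g\otimes v_f$ at each crossing with a component $f$ of $\hS_1$, and $\pm u_e\otimes h$ at each crossing with a component $e$ of $\hS_2$. A small loop around an arc $\alpha$ gives, up to sign,
\[
(\lambda_\alpha u_\alpha)\otimes v_\alpha-u_\alpha\otimes(\lambda_\alpha v_\alpha)=0 .
\]
A small loop around a circle of intersection also gives zero. Hence the sum is homotopy invariant and defines a homomorphism $H_1(\hM)\to U\otimes V$. We require it to vanish, which is at most $n_1n_2b_1(\hM)$ conditions. Summing along paths from a base point now gives a step function $w$ that depends linearly on $\lambda$.

The alternating sum of the four values of $w$ around an endpoint of $\alpha$ is $\lambda_\alpha u_\alpha\otimes v_\alpha$. So the restriction of $w$ to $\partial\hM$ determines $\lambda$, and
\[
\dim W\ge da-n_2b_1(\hS_1)-n_1b_1(\hS_2)-n_1n_2b_1(\hM).
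\]
Finally, $b_1(\hS_j)=b_0(\hS_j)-d\chi(S_j)$, and we apply Lemma~\ref{lem.cover}(i).
\end{proof}

\subsection{Propagating zeros along the boundary}

Identify the universal cover of $\partial M$ with $\BR^2$, so that $\partial S_2$ lifts to the vertical lines $x\in\BZ+\frac12$ and $\partial S_1$ lifts to the horizontal lines $y\in\BZ+\frac12$. Let $[x,y]$ denote the open unit cell centered at $(x,y)\in\BZ^2$. We choose the directions of the axes so that $\gamma$ acts as translation by $(n_2,-n_1)$. We orient $M$, and hence $M'$, so that $(\partial_x,\partial_y)$ gives the boundary orientation. For each boundary torus $T$ of $M'$ we fix a lift $\BR^2\to T$, and we speak of the cells of $T$.

Fix a step function $w$. A \emph{region} is a component of the complement in $M'$ of the preimage of $S_1\cup S_2$. Call a region \emph{null} if $w$ vanishes on its entire preimage in $\hM$, and call a cell of $T$ null if it maps into a null region. Since $\gamma$ lifts to $T$,
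\begin{equation}\label{eq.periodic}
[x,y]\text{ is null if and only if }[x+n_2,y-n_1]\text{ is null.}
\end{equation}

Each further lift $\BR^2\to\partial\hM$ pulls $w$ back to a function $w[x,y]$ on cells, and gives a label to every line. By Lemma~\ref{lem.cover}(ii), the labels of $n_2$ consecutive vertical lines form a basis of $U$, and those of $n_1$ consecutive horizontal lines form a basis of $V$. A cell is null exactly when $w[x,y]=0$ for every such lift. Note that neither the labels nor the values $w[x,y]$ need be invariant under $\gamma$.

\begin{lemma}\label{lem.row}
If $[x,y]$ and $[x+n_2,y]$ are null, then so are all cells between them. The same holds for $[x,y]$ and $[x,y+n_1]$.
\end{lemma}

\begin{proof}
In any lift, the $n_2$ jumps between the first two cells have the form $u_l\otimes z_l$, where the $u_l$ are a basis of $U$. Their sum is zero, so every $z_l$ is zero. The vertical case is the same.
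\end{proof}

\begin{lemma}\label{lem.corner}
If three of the four cells around a vertex of the grid are null, then so is the fourth.
\end{lemma}

\begin{proof}
We may assume that the vertex is $(\frac12,\frac12)$.

{\bf Case 1:} the fourth cell lies to the south-east or north-west. By symmetry, suppose it is $[1,0]$. Fix a lift, and let $u$ and $v$ be the labels of the two lines through the vertex. Since $[0,0]$ and $[1,1]$ are null,
\[
w[1,0]\in(u\otimes V)\cap(U\otimes v),
\]
so $w[1,0]=\lambda\,u\otimes v$ for some $\lambda\in\BR$. Since $[0,1]$ is null, \eqref{eq.periodic} shows that $[n_2,1-n_1]$ is null.

A monotone path from $[1,0]$ to $[n_2,1-n_1]$ crosses the $n_2-1$ vertical lines immediately to the right of $x=\frac12$ and the $n_1-1$ horizontal lines immediately below $y=\frac12$. Choose $\xi\in U^*$ and $\eta\in V^*$ that vanish on the labels of these lines and satisfy $\xi(u)=\eta(v)=1$. Then $\xi\otimes\eta$ kills every jump along the path. Therefore
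\[
\lambda=(\xi\otimes\eta)(w[1,0])=(\xi\otimes\eta)(w[n_2,1-n_1])=0 .
\]
This holds for every lift, so $[1,0]$ is null.

{\bf Case 2:} the fourth cell lies to the north-east or south-west. The vertex is an endpoint of an arc of intersection of the two surfaces in $M'$. A neighborhood $D^2\times[0,1]$ of this arc is cut by the surfaces into four wedges, three of which lie in null regions.

At each end of the arc, the fourth wedge meets $\partial M'$ in a corner bounded by a horizontal ray and a vertical ray. The ordered pair of these rays is positively oriented for a north-east or south-west corner, and negatively oriented otherwise. The boundary orientations of $D^2\times\{0\}$ and $D^2\times\{1\}$ are opposite. Hence at the other end of the arc, the fourth wedge is a south-east or north-west corner. By Case 1, applied there, it lies in a null region.
\end{proof}

\begin{proposition}\label{prop.upper}
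We have $\dim W\le 2n_1n_2d/k$.
\end{proposition}

\begin{proof}
Suppose the cells $[0,0]$ and $[n_2,0]$ of a torus $T$ are null. We claim that all cells of $T$ are null.

By \eqref{eq.periodic} and Lemma~\ref{lem.row}, the row from $[0,0]$ to $[n_2,0]$ and the column from $[n_2,0]$ to $[n_2,-n_1]$ are null. Their translates under $\gamma$ form a bi-infinite staircase of null cells, descending to the right. If a cell lies above the staircase, then its western, southern and south-western neighbors lie on or above it. The integer $n_1x+n_2y$ is smaller on these three neighbors, and it is bounded below on the cells on or above the staircase. By Lemma~\ref{lem.corner} and induction on $n_1x+n_2y$, all cells above the staircase are null. The cells below it are treated symmetrically. This proves the claim.

Choose a point in each of the two initial cells, on each of the $d'/k$ boundary tori of $M'$. These points have $2d/k$ preimages in $\hM$. By the claim, a step function that vanishes at these preimages vanishes on $\partial\hM$. So evaluation embeds $W$ into $(U\otimes V)^{2d/k}$.
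\end{proof}

\subsection{Proof of Theorems \ref{thm.knot} and \ref{thm.filling}}

Combine Propositions \ref{prop.lower} and \ref{prop.upper}, divide by $d$, and let $\varepsilon\to0$. We obtain
\[
a+n_2\chi(S_1)+n_1\chi(S_2)\le\frac{2n_1n_2}{k}.
\]
By (F1) we may take $k=o$ if $o$ is finite, and $k$ arbitrarily large otherwise. This proves Theorem~\ref{thm.filling}.

If $M$ is a knot exterior in $S^3$ and $\gamma$ is the meridian, then $o=1$, $n_j=\#S_j$ and $i(\partial S_1,\partial S_2)=n_1n_2|r_1-r_2|$. This gives Theorem~\ref{thm.knot}. \qed

\section{The colored Jones polynomial of sums of cables}\label{sec.jones}

From now on $s\ge5$ is a fixed prime. For $j\in\BZ$ with residue $\bar\jmath\in\{0,\dots,s-1\}$, put
\[
\psi(j)=\frac{\bar\jmath\,(s-\bar\jmath)}{s}.
\]
Then $0\le\psi\le s/4$ and $\sum_{j=0}^{s-1}\psi(j)=(s^2-1)/6$.

\begin{definition}
A knot $K$ is \emph{regular} if $\js_K,\jx_K,\js^*_K,\jx^*_K$ and $c^*_K$ are constant, with $\js^*_K<0$ and $\js_K>1$.
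\end{definition}

The Jones period of a regular knot is the period of $c_K$.

\subsection{Pretzel knots}

Consider the pretzel knot $P=P(q_0,q_1,q_2)$, with odd parameters $q_0<-1$ and $q_1,q_2>1$. We choose its chirality so that the $v$-degree in \cite{GLV} is $4d^+_P$. We use the following results of Garoufalidis, Lee and van der Veen; the case of three tangles was first treated in \cite{LV}.
\begin{enumerate}
\item[(P1)] \cite[Thm.~3.2]{GLV} The polynomial $J_P(n)$ is a sum of main terms and other terms, and each other term has lower degree than some main term. The main terms are indexed by the integers $k_1,k_2\ge0$ with $k_0=k_1+k_2\le n-1$. They all have the same leading coefficient, and their degrees are
\[
\delta(k)=-\frac12\Bigl((q_0+1)k_0^2+(q_0-1)k_0+\sum_{i=1}^2(q_i-1)k_i(k_i+1)+n-1\Bigr).
\]
\item[(P2)] \cite[Thm.~1.2]{GLV} The slope $\js_P$ is realized by a Jones surface.
\end{enumerate}
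The standard diagram of $P$ is adequate on the side of the minimal degree. Hence $d^-_P$ is a polynomial, $\js^*_P=-2(q_1+q_2)$, and a state surface is a Jones surface for this slope \cite{FKP,KT}; see also \cite[Ex.~3.6]{KL}.

For $1\le\beta\le s-1$, let $P_\beta=P(-2s-1,\ 2(s-\beta)+1,\ 2\beta+1)$.

\begin{lemma}\label{lem.pretzel}
For large $n$,
\[
d^+_{P_\beta}(n)=(s-\psi(\beta))\,n^2+\tfrac{1-2s}{2}\,n-\tfrac12+\psi(\beta n).
\]
In particular, $P_\beta$ is regular and satisfies the strong slope conjecture, and the slope $\js_{P_\beta}=4s-4\beta(s-\beta)/s$ has denominator $s$.
\end{lemma}

\begin{proof}
Completing the square in (P1) gives
\[
\delta(k)=sk_0^2+(s+1)k_0-\psi(\beta)(k_0+1)^2-\frac{n-1}2
+\frac s4-s\Bigl(k_1+\frac12-\frac{\beta(k_0+1)}s\Bigr)^2 .
\]
For fixed $k_0$, the maximum is attained at $k_1=\lfloor\beta(k_0+1)/s\rfloor$, which lies in $[0,k_0]$. There the last two terms add up to $\psi(\beta(k_0+1))$. Since $0\le\psi\le s/4$, the resulting function of $k_0$ is strictly increasing. So the overall maximum has $k_0=n-1$, and it equals the stated expression. By (P1), the terms of maximal degree do not cancel.
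\end{proof}

\subsection{Cables and connected sums}

For $\rho\ge2$, let $K^{(\rho)}$ be the $(1,\rho)$-cable of $K$, with winding number $\rho$. The next lemma follows the argument of \cite{KT}; see also \cite{MT}.

\begin{lemma}\label{lem.degree}
{\rm(a)} If $K$ is regular, then so is $L=K^{(\rho)}$, and
\begin{align*}
\js_L&=\rho^2\js_K,& \jx_L&=\rho\,\jx_K-(\rho-1)\,|\rho\,\js_K-1|,\\
\js^*_L&=\rho^2\js^*_K,& \jx^*_L&=\rho\,\jx^*_K+(\rho-1)\,|\rho\,\js^*_K-1|.
\end{align*}
Moreover, $c_L(n)-c_K(\rho(n-1)+1)$ is constant.

{\rm(b)} If $K_1,\dots,K_m$ are regular, then so is $L=K_1\#\cdots\#K_m$, and
\[
\js_L=\sum\js_{K_i},\quad \jx_L=\sum\jx_{K_i}-(m-1),\quad
\js^*_L=\sum\js^*_{K_i},\quad \jx^*_L=\sum\jx^*_{K_i}+(m-1).
\]
Moreover, $c_L-\sum c_{K_i}$ is constant.
\end{lemma}

\begin{proof}
With the convention $J_K(-l)=-J_K(l)$, the cabling formula \cite{Mo,KT} reads
\[
J_{K^{(\rho)}}(n)=t^{\rho(n^2-1)/4}\sum_{j=-(n-1)/2}^{(n-1)/2}t^{-j(\rho j+1)}J_K(2\rho j+1).
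\]
Put $l=|2\rho j+1|$, so that $j(\rho j+1)=(l^2-1)/(4\rho)$. The summand has maximal degree
\[
d^+_K(l)-\frac{l^2-1}{4\rho}=\tfrac14\bigl(\js_K-\tfrac1\rho\bigr)l^2+\tfrac12\jx_K\,l+O(1).
\]
Since $\js_K>1/\rho$, this function of $l$ tends to infinity and is eventually strictly increasing. For large $n$, the degree of the sum is therefore that of the single term with $l=\rho(n-1)+1$. Since $\js^*_K<1/\rho$, the same term gives the minimal degree. Expanding gives (a).

Part (b) follows from $J_L(n)=[n]^{1-m}\prod_iJ_{K_i}(n)$.
\end{proof}

\subsection{Cancelling the periodic terms}

Call a list of pairs $(\beta_i,\rho_i)$ with $\rho_i\ge2$ \emph{balanced} if it consists, for each non-zero residue $\rho$ modulo $s$, of exactly
\begin{itemize}
\item $s+1$ pairs with $\beta_i=1$ and $\rho_i\equiv\rho$, and
\item $2(s-5)$ pairs with $\beta_i=(s-1)/2$ and $\rho_i\equiv\rho$.
\end{itemize}

\begin{proposition}\label{prop.balanced}
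For a balanced list, the connected sum of the knots $K_i=P_{\beta_i}^{(\rho_i)}$ is regular and has Jones period one.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem.pretzel} and \ref{lem.degree}, it suffices to show that $\sum_i\psi\bigl(\beta_i(\rho_i(n-1)+1)\bigr)$ does not depend on $n$. If $n\not\equiv1\pmod s$, then as $\rho$ runs over the non-zero residues, $\beta(\rho(n-1)+1)$ runs over all residues except $\beta$. Hence
\[
\sum_{\rho=1}^{s-1}\psi\bigl(\beta(\rho(n-1)+1)\bigr)=
\begin{cases}
\frac{s^2-1}6-\psi(\beta)&\text{if }n\not\equiv1\pmod s,\\
(s-1)\psi(\beta)&\text{if }n\equiv1\pmod s.
\end{cases}
\]
The second value minus the first is $\beta(s-\beta)-(s^2-1)/6$. This equals $-(s-1)(s-5)/6$ for $\beta=1$, and $(s^2-1)/12$ for $\beta=(s-1)/2$. With multiplicities $s+1$ and $2(s-5)$, these differences cancel.
\end{proof}

\section{Essential surfaces of sums of cables}\label{sec.surfaces}

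\subsection{Horizontal surfaces}

We recall some standard facts; see \cite{Ha2}. Let $X$ be a cable space or a composing space, with regular fiber $h$ and base orbifold $B$. A disjoint union of two-sided essential surfaces in $X$ is isotopic to a vertical or a horizontal surface. A horizontal surface is dual to a class $\phi\in H^1(X;\BZ)$ with $\phi(h)\ne0$, and every such class occurs. Its Euler characteristic is $|\phi(h)|\,\chi(B)$. On a boundary torus with meridian $\mu$ and longitude $\lambda$, it has $|\phi(\mu)|$ sheets and slope $-\phi(\lambda)/\phi(\mu)$.

Essential surfaces glued along incompressible tori form essential surfaces. Conversely, a two-sided essential surface that meets such tori minimally is cut by them into essential pieces. The next lemma is the usual consequence of these facts \cite{KT,MT}, with the numbers of sheets recorded. Write $x(S)=\chi(S)/\#S$. All knots in the lemma are non-trivial.

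\begin{lemma}\label{lem.surfaces}
{\rm(a)} If $K$ has an essential surface $S$ of slope $r\in\BQ\setminus\{1/\rho\}$, then $K^{(\rho)}$ has an essential surface $S'$ of slope $\rho^2r$ with $x(S')=\rho\,x(S)-(\rho-1)|\rho r-1|$.

{\rm(b)} If $K^{(\rho)}$ has a two-sided essential surface with $n$ sheets and slope $\sigma\in\BQ\setminus\{\rho\}$, then $K$ has a disjoint union of two-sided essential surfaces of slope $\sigma/\rho^2$ with $\rho n$ sheets in total.

{\rm(c)} If each $K_i$ has an essential surface $S_i$ of slope $\sigma_i\in\BQ$, then $K_1\#\cdots\#K_m$ has an essential surface $S'$ of slope $\sum\sigma_i$ with $x(S')=\sum x(S_i)-(m-1)$.

{\rm(d)} If $K_1\#\cdots\#K_m$ has a two-sided essential surface with $n$ sheets and slope $\sigma\in\BQ$, then $\sigma=\sum\sigma_i$, where $\sigma_i$ is a boundary slope of $K_i$ and $n\sigma_i\in\BZ$.
\end{lemma}

\begin{proof}
Let $\mu,\lambda$ and $\mu',\lambda'$ be the meridians and longitudes of $K$ and $K^{(\rho)}$. In the homology of the cable space,
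\[
\mu=\rho\mu',\qquad \lambda'=\rho\lambda,\qquad h=\mu+\rho\lambda,
\]
and $\chi(B)=-(\rho-1)/\rho$. So a horizontal surface with $n$ sheets and slope $\rho^2r$ along $K^{(\rho)}$ has $\rho n$ sheets and slope $r$ along $K$. Its Euler characteristic is $-n(\rho-1)|\rho r-1|$. A vertical surface has slope $\rho$ along $K^{(\rho)}$.

In the composing space, $h$ is the common meridian, the longitude of the sum is the sum of the longitudes, and $\chi(B)=1-m$. So a horizontal surface has the same number $n$ of sheets on all boundary tori, its slopes add, and its Euler characteristic is $-n(m-1)$. A vertical surface has meridional slope.

Parts (b) and (d) follow by cutting along the tori. For (a) and (c), replace any one-sided surface by its double. Choose a horizontal surface with the required slopes and a sufficiently divisible number of sheets, and glue parallel copies of the given surfaces to it. Each component of the result again consists of a horizontal surface and copies of the given surfaces. Hence it has the stated slope and the stated value of $x$.
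\end{proof}

\subsection{Proof of Theorem \ref{thm.period}}

Take a balanced list $(\beta_i,\rho_i)_{i=1}^m$, and let $L=K_1\#\cdots\#K_m$ be the knot of Proposition~\ref{prop.balanced}. Fix $\rho_1,\dots,\rho_{m-1}$. We will choose $\rho_m$ large within its residue class.

Every knot has finitely many boundary slopes \cite{Ha1}. So there is a constant $C$, independent of $\rho_m$, such that
\[
\Bigl|\sum_{i<m}(\sigma_i-\js_{K_i})\Bigr|\le C
\]
for all finite boundary slopes $\sigma_i$ of $K_i$. Put $r=\js_{P_{\beta_m}}$, so that $\js_{K_m}=\rho_m^2r$. By Lemma~\ref{lem.surfaces}(b), a finite boundary slope of $K_m$ is either $\rho_m$ or $\rho_m^2r'$, where $r'$ is one of the finitely many boundary slopes of $P_{\beta_m}$. Since $r\ne0$, we can choose $\rho_m$ so large that no boundary slope of $K_m$ other than $\rho_m^2r$ lies within distance $C$ of $\rho_m^2r$.

Consider a two-sided essential surface for $L$ with $n$ sheets and slope $\js_L=\sum\js_{K_i}$. In the decomposition of Lemma~\ref{lem.surfaces}(d) we have $|\sigma_m-\rho_m^2r|\le C$, and hence $\sigma_m=\rho_m^2r$. By Lemma~\ref{lem.pretzel}, and since $s\nmid\rho_m$, this number has denominator $s$. As $n\sigma_m\in\BZ$, we conclude that $s\mid n$.

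Finally, let $K=L^{(\rho)}$, where $\rho\ge2$ is not divisible by $s$. These knots are cables, hence prime, and they are distinguished by their Jones slopes $\rho^2\js_L$. We verify the three assertions.

(a) The Jones period of $K$ is one by Proposition~\ref{prop.balanced} and Lemma~\ref{lem.degree}(a).

(b) The knots $P_{\beta_i}$ have Jones surfaces for both Jones slopes. The formulas of Lemma~\ref{lem.degree} agree with those of Lemma~\ref{lem.surfaces}(a) and (c), with $x=\jx$ for the slope $\js$ and $x=-\jx^*$ for the slope $\js^*$. Hence the knots $K_i$, $L$ and $K$ have Jones surfaces for both Jones slopes as well.

(c) Let $S$ be an essential surface for $K$ of slope $\js_K=\rho^2\js_L$, and note that $\js_K\ne\rho$. If $S$ is two-sided, Lemma~\ref{lem.surfaces}(b) gives a union of two-sided essential surfaces for $L$ of slope $\js_L$ with $\rho\,\#S$ sheets in total. Thus $s\mid\rho\,\#S$, and so $s\mid\#S$. If $S$ is one-sided, its double gives $s\mid2\,\#S$, and again $s\mid\#S$ because $s$ is odd. \qed

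\begin{thebibliography}{GLV}

\bibitem[Ag]{Ag} I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem[FKN]{FKN} S.~Friedl, T.~Kitayama and M.~Nagel, \emph{Representation varieties detect essential surfaces}, arXiv:1604.00584.

\bibitem[FKP]{FKP} D.~Futer, E.~Kalfagianni and J.~Purcell, \emph{Slopes and colored Jones polynomials of adequate knots}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1889--1896.

\bibitem[Ga1]{Ga1} S.~Garoufalidis, \emph{The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial}, Electron. J. Combin. \textbf{18} (2011), no.~2, Paper 4.

\bibitem[Ga2]{Ga2} S.~Garoufalidis, \emph{The Jones slopes of a knot}, Quantum Topol. \textbf{2} (2011), 43--69.

\bibitem[GLV]{GLV} S.~Garoufalidis, C.~R.~S.~Lee and R.~van der Veen, \emph{The slope conjecture for Montesinos knots}, arXiv:1807.00957.

\bibitem[GL]{GL} C.~McA.~Gordon and R.~Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

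\bibitem[Gr]{Gr} J.~Greene, \emph{Alternating links and definite surfaces}, Duke Math. J. \textbf{166} (2017), 2133--2151.

\bibitem[Ha1]{Ha1} A.~Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. \textbf{99} (1982), 373--377.

\bibitem[Ha2]{Ha2} A.~Hatcher, \emph{Notes on basic $3$-manifold topology}.

\bibitem[HO]{HO} A.~Hatcher and U.~Oertel, \emph{Boundary slopes for Montesinos knots}, Topology \textbf{28} (1989), 453--480.

\bibitem[He]{He} J.~Hempel, \emph{Residual finiteness for $3$-manifolds}, Ann. of Math. Stud. \textbf{111} (1987), 379--396.

\bibitem[Ho]{Ho} J.~Howie, \emph{A characterisation of alternating knot exteriors}, Geom. Topol. \textbf{21} (2017), 2353--2371.

\bibitem[Ic]{Ic} K.~Ichihara, \emph{Degeneracy slopes, boundary slopes and exceptional surgery slopes}, arXiv:2507.20734.

\bibitem[IM]{IM} K.~Ichihara and S.~Mizushima, \emph{Bounds on numerical boundary slopes for Montesinos knots}, Hiroshima Math. J. \textbf{37} (2007), 211--252.

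\bibitem[Ka]{Ka} E.~Kalfagianni, \emph{Remarks on Jones slopes and surfaces of knots}, arXiv:2002.12367.

\bibitem[KL]{KL} E.~Kalfagianni and C.~R.~S.~Lee, \emph{Normal and Jones surfaces of knots}, arXiv:1702.06466.

\bibitem[KT]{KT} E.~Kalfagianni and A.~Tran, \emph{Knot cabling and the degree of the colored Jones polynomial}, New York J. Math. \textbf{21} (2015), 905--941.

\bibitem[LV]{LV} C.~R.~S.~Lee and R.~van der Veen, \emph{Slopes for pretzel knots}, New York J. Math. \textbf{22} (2016), 1339--1364.

\bibitem[LL]{LL} J.~Lott and W.~L\"uck, \emph{$L^2$-topological invariants of $3$-manifolds}, Invent. Math. \textbf{120} (1995), 15--60.

\bibitem[Lo]{Lo} L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, Combinatorial Surveys, Academic Press, 1977, 45--86.

\bibitem[L\"u]{Lu} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

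\bibitem[Mo]{Mo} H.~Morton, \emph{The coloured Jones function and Alexander polynomial for torus knots}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 129--135.

\bibitem[MT]{MT} K.~Motegi and T.~Takata, \emph{The slope conjecture for graph knots}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 383--392.

\bibitem[PW]{PW} P.~Przytycki and D.~Wise, \emph{Separability of embedded surfaces in $3$-manifolds}, Compos. Math. \textbf{150} (2014), 1623--1630.

\bibitem[Wa]{Wa} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
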